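\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Cl}{\operatorname{Cl}}
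\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Conical symplectic varieties and tilings}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
We classify the conical symplectic varieties with a given affinization, that is, all proper crepant partial resolutions of an arbitrary conical symplectic singularity. They correspond to finite combinatorial objects that generalize zonotopal tilings, and the projective ones correspond to the regular tilings. We do not assume that the varieties are smooth, $\Q$-factorial, or embeddable in a toric variety, and we show that the last property can fail. The proof shows that separatedness is decided at the generic points of Namikawa's walls, and that properness is decided by the torus fixed points of one generic Poisson deformation.
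\end{quote}}

\section{Introduction}

Arbo and Proudfoot \cite{AP} attached a hypertoric variety to every zonotopal tiling, and proved that it is projective over its affinization exactly when the tiling is regular. This showed that the usual projectivity hypothesis in the theory of symplectic resolutions discards many examples. It also raised the question of what takes the place of a tiling when the singularity is not hypertoric.

The projective case is understood. By work of Namikawa \cite{Na3} (see also \cite{BPW,SM}), the projective crepant partial resolutions of a conical symplectic singularity correspond to the faces of a hyperplane arrangement that lie in a fixed Weyl chamber. Beyond the projective case, the literature treats particular families. Santos \cite{Sa} matched subdivisions of Lawrence polytopes with liftings of oriented matroids, which is the combinatorics behind \cite{AP}. Hubbard \cite{Hu} found all crepant resolutions of hyperpolygon spaces, using the bunches of cones of \cite{ADHL}. Kaplan and Schedler \cite{KS} constructed many nonprojective resolutions of quiver varieties, and pointed out that even basic questions about the general case were open. Bunches of cones cannot give a general answer, because they only describe varieties that embed in toric varieties, and some conical symplectic varieties do not (Example \ref{notA2}).

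In this paper we define tilings for every conical symplectic singularity and prove that they classify its proper crepant partial resolutions.\\

We work over $\C$, and varieties are irreducible and separated. Let $X$ be an affine variety of dimension $2n$ with symplectic singularities, and with an action of $\gm$ that contracts it to a point $0$ and gives the symplectic form positive weight. A {\bf model} of $X$ is a normal variety $Y$ with a proper, birational, crepant map to $X$, taken up to isomorphism over $X$. We will see that the action of $\gm$ lifts to every model. When the weight is 2, the models are therefore exactly the conical symplectic varieties of \cite{AP} with affinization $X$.

Let $\cX\to\fh$ be the affinization of the universal Poisson deformation of a $\Q$-factorial terminalization of $X$. The vector space $\fh$ contains Namikawa's arrangement $\cA$, whose hyperplanes we call {\bf walls}, and a movable cone $\Mov$. Each rational $\theta\in\fh$ defines a small projective modification $\cY_\theta$ of $\cX$. Let $\cR$ be the smallest normal variety that dominates all of them.

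A {\bf circuit} is an exceptional prime divisor $D$ of $\cR\to\cX$ that dominates a wall. We choose a positive side for each wall, and write $\theta(D)\in\{+,-,0\}$ for the position of $\theta$ relative to the wall of $D$. A point $y\in\cY_\theta$ has a {\bf sign vector} $\tau_y$. It is defined on those circuits whose image in $\cY_\theta$ contains $y$, and is given there by $\tau_y(D)=\theta(D)$.

Fix a torus $A$, possibly trivial, that acts on $X$ by Poisson automorphisms commuting with $\gm$. Fix also an element $\lambda\in\fh$ lying on no wall, and let $I$ be the set of $A$-fixed points in the fiber $X_\lambda$. For $x\in I$, let $x_\theta$ be the limit of $t\cdot x$ in $\cY_\theta$ as $t\to 0$.

\begin{definition}\label{def}
A {\bf tile} over $x\in I$ is a sign vector $\tau_{x_\theta}$ with $\theta\in\Mov$. Two tiles are {\bf compatible} if they agree on every circuit on which both are defined. A {\bf tiling} is a choice of one tile over each element of $I$, such that the chosen tiles are pairwise compatible. A tiling is {\bf fine} if none of its tiles takes the value $0$, and {\bf regular} if all of its tiles come from a single $\theta$.
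\end{definition}

There are finitely many circuits, so there are finitely many tiles. Distinct tiles over one point are never compatible (Remark \ref{finite}), so two points of $I$ that carry the same set of tiles receive the same tile. A tiling is therefore a finite object even when $I$ is infinite.

\begin{theorem}\label{main}
There is a bijection $\cT\mapsto Y(\cT)$ from tilings to models of $X$. The model $Y(\cT)$ is projective over $X$ if and only if $\cT$ is regular, and it is $\Q$-factorial and terminal if and only if $\cT$ is fine.
\end{theorem}

Morphisms between models correspond to refinements (Proposition \ref{refine}). The theorem is most concrete when $I$ is finite, which is the usual setting of symplectic duality. Then each $x\in I$ determines a subarrangement $\cA_x\subset\cA$, and a fine tiling is a compatible choice of one chamber of each $\cA_x$ (Corollary \ref{isolated}). For a hypertoric variety, $I$ is the set of bases of a vector configuration, and the chambers are the parallelotopes from which zonotopal tilings are built (Example \ref{hypertoric}).

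The variety $Y(\cT)$ is glued from open subsets of projective models, and the work lies in showing that it is separated and proper. Separatedness (Theorem \ref{separation}) comes from semismallness, which forces every exceptional divisor on the graph of a birational map between two of the $\cY_\theta$ to dominate a wall. Properness (Theorem \ref{proper}) comes from a volume count. One parallelotope for each basis accounts for the whole volume of a zonotope, and in the same way one tile for each fixed point accounts for the whole stringy volume of an attracting set in $X$. Comparing crepant models by their volumes is an idea of Batyrev \cite{Ba}. Our comparison of a special and a general fiber adapts Nakajima's appendix to \cite{CV}.

The theorem has two limits. It classifies varieties over a given $X$ and does not classify the affine varieties $X$. In particular, it does not settle the affine case of \cite[Conjecture 5.8]{AP}, for which see \cite{Na4}. It also concerns varieties, as \cite{AP} does, and not algebraic spaces.\\

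The following table compares the hypertoric and general settings.

\begin{center}
\begin{tabular}{|p{4.2cm}|p{4.4cm}||p{4.8cm}|}\hline
Zonotopal structure & General structure & Geometric object\\ \hline\hline
circuit of the configuration & circuit $D$ & flop over a generic point of a wall\\ \hline
basis & element $x\in I$ & fixed point of $X_\lambda$\\ \hline
maximal tile & tile over $x$ & germ of a model at a fixed point\\ \hline
tiling & tiling & conical symplectic variety\\ \hline
tiling by parallelotopes & fine tiling & $\Q$-factorial terminal model\\ \hline
regular tiling & regular tiling & projective model\\ \hline
\end{tabular}
\end{center}

\section{Geometric background}\label{background}

This section collects what we need about projective models and their deformations. By \cite{BCHM}, $X$ has a projective $\Q$-factorial terminal model $Y_*$, which is a Mori dream space over $X$. Put $\fh_\Q:=\Cl(Y_*)\otimes\Q$ and $\fh:=\fh_\Q\otimes\C\cong H^2(Y_*;\C)$, and let $\Mov\subset\fh_\Q$ be the closed movable cone. If $\fh=0$, then $X$ is $\Q$-factorial and terminal and is its own unique model, so we assume that $\fh\neq0$. Let $\cY_*\to\fh$ be the universal graded Poisson deformation of $Y_*$, and let $\cX:=\Spec\C[\cY_*]$.

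The next statement is due to Namikawa. See the Main Theorem, Corollary 7, the proof of Lemma 8, and Remark 10 of \cite{Na3}, together with \cite[Theorem 5.5]{Na2}.

\begin{theorem}\label{Nam}
\begin{itemize}
\item[i.] The variety $\cX$ is normal and flat over $\fh$, with central fiber $X$. The group $\gm$ contracts $\cX$ to the point $0\in X$ and acts on $\fh$ with a single positive weight. The map $\cY_*\to\cX$ is a small projective $\Q$-factorialization, and restriction to $Y_*$ identifies $\Cl(\cX)\otimes\Q$ with $\fh_\Q$.
\item[ii.] There is a finite rational hyperplane arrangement $\cA$ whose chambers $c$ are the ample cones of the small projective $\Q$-factorializations $\cY_c\to\cX$. These maps are isomorphisms away from the walls. The central fiber $Y_c$ is a projective $\Q$-factorial terminal model of $X$, and $\cY_c$ is its universal Poisson deformation, twisted by an element of the Namikawa Weyl group. The cone $\Mov$ is a union of closed chambers.
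\item[iii.] If $C\subset\cY_c$ is a complete curve lying over $\mu\in\fh$, then $\mu\cdot C=0$.
\item[iv.] Locally on $\cY_c$ in the analytic topology, the map $\cY_c\to\fh$ is a trivial family.
\end{itemize}
\end{theorem}

For $\theta\in\fh_\Q$, put $\cY_\theta:=\Proj\bigoplus_m\Gamma(\cX,\cO(m\theta))$, where $m$ runs over the multiples of a sufficiently divisible integer, and let $Y_\theta$ be its central fiber. If $\theta\in\bar c$, then $\cY_\theta$ is the contraction of $\cY_c$ defined by $\theta$. Hence $\cY_\theta$ depends only on the face of $\cA$ containing $\theta$, and there is a morphism $\cY_{\theta+\epsilon\theta'}\to\cY_\theta$ for every $\theta'$ and all small $\epsilon>0$.

By universality, $A$ acts on $\cX$, commuting with $\gm$ and acting trivially on $\fh$. Every divisor class has a torus-invariant representative, so $A\times\gm$ acts on each $\cY_\theta$. If a $\gm$-variety is equivariantly proper over $\cX$, then each of its nonempty closed invariant subsets meets the fiber over $0\in X$. We will use this often. Since $\cX$ is smooth along $X^\reg$, each map $\cY_\theta\to\cX$ is an isomorphism over a neighborhood of $X^\reg$.

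We identify a point of $\cY_\theta$ with its local ring, regarded as a subring of $\C(\cX)$. Thus $\cY_\theta\cap\cY_{\theta'}$ denotes the largest open set on which the birational map between the two varieties is an isomorphism. We treat models of $X$ in the same way, inside $\C(X)$.

We use one symbol for a divisor on $\cX$ and for its strict transforms. If $\cB$ is an effective divisor whose class is a positive multiple of $\theta$, then $\cB$ is ample on $\cY_\theta$, and
\begin{equation}\label{chart}
\cY_\theta\smallsetminus\cB=\Spec\cO(\cX\smallsetminus\cB).
\end{equation}
These charts cover $\cY_\theta$. If such a divisor $\cB$ misses a point $y\in\cY_{\theta'}$, then $\cO(\cX\smallsetminus\cB)\subset\cO_y$, so the map $\cY_{\theta'}\dashrightarrow\cY_\theta$ is defined at $y$.

\begin{lemma}\label{convex}
If $y\in\cY_{\theta_1}\cap\cY_{\theta_2}$, then $y\in\cY_\theta$ for every $\theta$ on the segment from $\theta_1$ to $\theta_2$.
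\end{lemma}

\begin{proof}
Choose charts $\cY_{\theta_i}\smallsetminus\cB_i$ containing $y$. Then
$$\cO(\cX\smallsetminus\cB_1)\;\subset\;\cO\big(\cX\smallsetminus(\cB_1\cup\cB_2)\big)\;\subset\;\cO_y.$$
The last ring is a localization of the first, so it is also a localization of the second. If $\theta$ is an interior point of the segment, then some positive combination of $\cB_1$ and $\cB_2$ has class a positive multiple of $\theta$. By \eqref{chart}, the second ring is then the coordinate ring of a chart of $\cY_\theta$.
\end{proof}

\begin{lemma}\label{central}
If $c,c'\subset\Mov$ are chambers, then $\cY_c\cap\cY_{c'}$ contains every codimension one point of $Y_c$ and of $Y_{c'}$. For $\theta\in\Mov$, we have $Y_\theta=\Proj\bigoplus_m\Gamma(Y_*,\cO(m\theta))$. These varieties are exactly the projective models of $X$.
\end{lemma}

\begin{proof}
For $\theta\in\bar c$, Kawamata--Viehweg vanishing and base change show that $Y_\theta$ is the contraction of $Y_c$ defined by the restriction of $\theta$. In particular, it is a model of $X$.

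We prove the first statement by crossing walls inside $\Mov$, starting from the ample cone of $Y_*$. Suppose that $\cY_c$ and $\cY_*$ agree at the codimension one points of their central fibers, so that restriction to $Y_c$ and to $Y_*$ give the same identification of $\Cl(\cX)\otimes\Q$ with $\fh_\Q$. Let $\theta$ be a general point of a facet shared by $c$ and another chamber $c'\subset\Mov$. Since $\theta$ is interior to $\Mov$, the contraction $Y_c\to Y_\theta$ is small. So $Y_\theta$ is terminal, and the crepant map $Y_{c'}\to Y_\theta$ is also small. By Zariski's main theorem, the maps from $\cY_c$ and $\cY_{c'}$ to $\cY_\theta$ are isomorphisms at the codimension one points of the central fibers. This completes the induction, and the formula for $Y_\theta$ follows. Finally, an ample class on a projective model pulls back to a movable class on a projective $\Q$-factorial terminalization of that model.
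\end{proof}

\begin{lemma}\label{affine}
Every affine open subset $V$ of a model $Y$ is an open subset of $Y_\theta$ for some $\theta\in\Mov$.
\end{lemma}

\begin{proof}
Every prime divisor of $Y$ has discrepancy zero over $X$, and therefore appears on $Y_*$. Let $B$ be the sum of the finitely many prime divisors of $Y_*$ whose centers on $Y$ miss $V$. By normality,
$$\cO(V)=\cO(Y_*\smallsetminus B)=\bigcup_m\Gamma(Y_*,\cO(mB)).$$
So $V$ is a standard chart of $\Proj\bigoplus_m\Gamma(Y_*,\cO(mB))$. This ring is finitely generated, so one of its Veronese subrings is the section ring of the movable part of a multiple of $B$.
\end{proof}

\begin{lemma}\label{lift}
Let $\theta,\theta'\in\Mov$ and $y\in Y_\theta$. If $Y_\theta\dashrightarrow Y_{\theta'}$ is defined at $y$, then so is $\cY_\theta\dashrightarrow\cY_{\theta'}$.
\end{lemma}

\begin{proof}
Let $y'\in Y_{\theta'}$ be the image of $y$, and choose a chart $\cY_{\theta'}\smallsetminus\cB$ containing $y'$. Choose chambers $c,c'\subset\Mov$ with $\theta\in\bar c$ and $\theta'\in\bar c'$. On $\cY_{c'}$ the divisor $\cB$ is pulled back from $\cY_{\theta'}$, so it misses the fiber over $y'$. Since $\cY_c$ is $\Q$-factorial, $\cB\cap Y_c$ has pure codimension one in $Y_c$. By Lemma \ref{central}, its components are also components of $\cB\cap Y_{c'}$. Their centers on $Y_{\theta'}$ do not contain $y'$, so their centers on $Y_\theta$ do not contain $y$. Hence $\cB$ misses the fiber of $\cY_c$ over $y$, and so it misses $y\in\cY_\theta$.
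\end{proof}

Let $\fY:=\bigcup_{\theta\in\Mov}\cY_\theta$. This is an integral scheme of finite type over $\cX$, usually not separated. By Lemma \ref{lift}, a point of $Y_\theta$ and a point of $Y_{\theta'}$ have the same local ring in $\C(X)$ if and only if they are the same point of $\fY$. Together with Lemma \ref{affine}, this gives the following.

\begin{corollary}\label{embed}
Every model of $X$ is canonically an open subscheme of the central fiber of $\fY$.
\end{corollary}

\begin{lemma}\label{semismall}
For all $\theta,\theta'\in\fh_\Q$, the fibers of $\cY_\theta\times_\cX\cY_{\theta'}\to\fh$ have dimension at most $2n$.
\end{lemma}

\begin{proof}
We may replace $\theta$ and $\theta'$ by chambers $c$ and $c'$. The maps from $Y_c$ and $Y_{c'}$ to $X$ are semismall; see \cite[Lemma 2.11]{Ka} for smooth varieties, and \cite[\S2]{Lo} or the proof of \cite[Proposition 2.16]{Ti} in general. So if their fibers have dimensions $d$ and $d'$ along a locally closed set $S\subset X$, then $d,d'\leq\frac12\operatorname{codim}S$. This gives $\dim Y_c\times_XY_{c'}\leq2n$. The set of points at which the fiber dimension exceeds $2n$ is closed and $\gm$-invariant and misses the central fiber, so it is empty.
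\end{proof}

\section{Varieties from sign vectors}\label{signs}

In this section we attach a variety to every assignment of signs to the circuits, and we show that every model arises in this way.

Let $\cR$ be the normalization of the closure of $\cX^\reg$ in the fiber product over $\cX$ of all the $\cY_c$, and let $R$ be its central fiber. It has projective birational maps $p_\theta:\cR\to\cY_\theta$. We call the points $p_\theta(w)$ the {\bf centers} of $w\in\cR$. Equivalently, $y$ is a center of $w$ if $\cO_w$ dominates $\cO_y$. Let $\cC$ be the set of circuits. A circuit $D$ {\bf passes through} $y$ if $y$ is a center of some point of $D$.

\begin{lemma}\label{wall}
Let $D$ be a circuit with generic point $\xi$. The map $\cY_\theta\dashrightarrow\cY_{\theta'}$ is defined at $p_\theta(\xi)$ if and only if $\theta'(D)\in\{0,\theta(D)\}$. In particular, $p_\theta(\xi)=p_{\theta'}(\xi)$ if and only if $\theta(D)=\theta'(D)$.
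\end{lemma}

\begin{proof}
Let $H=\ker\alpha$ be the wall of $D$, with generic point $\eta$. Suppose that $\mu\in H$ lies on no other rational hyperplane. By Theorem \ref{Nam}(iii), the class of any complete curve over $\mu$ is a nonzero multiple of $\alpha$. If $\theta\in\bar c$ and $\alpha(\theta)\neq0$, it follows that $\cY_c\to\cY_\theta$ contracts no curve over $\mu$. If $\alpha(\theta)=0$, it follows that $\cY_\theta\to\cX$ contracts no curve over $\mu$. Every dense open subset of $H$ contains such a point $\mu$, so these maps are isomorphisms at all points over $\eta$.

The faces of $\cA$ in an open half space are connected by incidence. So over $\eta$ we see only three varieties, $\cY_+$, $\cY_-$ and $\cX$, according to the sign of $\alpha(\theta)$, and $\cR$ is the normalized graph of $\cY_+\dashrightarrow\cY_-$. This proves the ``if'' part.

If $\cY_+\dashrightarrow\cY_-$ were defined at the center of $\xi$, then $\cR\to\cY_+$ would be an isomorphism at $\xi$. That is impossible, since $D$ is exceptional over $\cX$ and $\cY_+\to\cX$ is small. As $\cY_+$ maps to $\cX$, the map $\cX\dashrightarrow\cY_-$ is not defined at the center of $\xi$ either. The same holds with the signs reversed.
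\end{proof}

If $D$ passes through $y\in\cY_\theta\cap\cY_{\theta'}$, then this open set contains $p_\theta(\xi)$, so $\theta(D)=\theta'(D)$. Thus the sign vector $\tau_y$ depends only on $y$. The next theorem says that sign vectors detect every failure of separatedness.

\begin{theorem}\label{separation}
Let $y$ and $y'$ be distinct centers of a point $w\in\cR$. Then there is a circuit $D$ that passes through both of them and satisfies $\tau_y(D)\neq\tau_{y'}(D)$.
\end{theorem}

\begin{proof}
Write $y=p_\theta(w)$ and $y'=p_{\theta'}(w)$. Extend the segment between $\theta$ and $\theta'$ slightly at both ends, by putting
$$\theta_1:=\theta+\epsilon(\theta-\theta')\qquad\text{and}\qquad\theta_2:=\theta'+\epsilon(\theta'-\theta)$$
for a small rational $\epsilon>0$. Let $\cY_i:=\cY_{\theta_i}$ and $y_i:=p_{\theta_i}(w)$. There are morphisms $\cY_1\to\cY_\theta$ and $\cY_2\to\cY_{\theta'}$. Both $\theta$ and $\theta_1$ are $\Q$-Cartier on $\cY_1$, so $\theta_2$ is as well. Likewise, $\theta_1$ is $\Q$-Cartier on $\cY_2$.

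If $y_1=y_2$, then by Lemma \ref{convex} this point is the center of $w$ on both $\cY_\theta$ and $\cY_{\theta'}$, which contradicts $y\neq y'$. So $y_1\neq y_2$, and by symmetry we may assume that $\cY_2\dashrightarrow\cY_1$ is not defined at $y_2$.

Choose $m$ so that $m\theta_1$ is very ample on $\cY_1$ and Cartier on $\cY_2$, and let $\mathfrak b$ be its base ideal on $\cY_2$. The zero set of $\mathfrak b$ contains $y_2$ and has codimension at least two. The normalized graph $G$ of $\cY_2\dashrightarrow\cY_1$ is the normalized blow-up of $\mathfrak b$. Therefore the image of $w$ in $G$ lies on a prime divisor $E$ that is exceptional over $\cY_2$, and hence over $\cX$.

We have $\dim E=2n+\dim\fh-1$. By Lemma \ref{semismall}, the image of $E$ in $\fh$ has dimension at least $\dim\fh-1$. This image lies in the union of the walls, so $E$ dominates a wall, and its strict transform $D\subset\cR$ is a circuit. Since $D$ maps onto $E$, it passes through $y$ and $y'$.

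Suppose that $\theta(D)=\theta'(D)$. Then $\theta_1(D)=\theta_2(D)$, because $\epsilon$ is small. By Lemma \ref{wall}, $G\to\cY_2$ is an isomorphism at the generic point of $E$, which is a contradiction.
\end{proof}

For $\sigma\in\{+,-,0\}^\cC$, define
$$\cY(\sigma):=\{y\in\fY\mid\tau_y\text{ is a restriction of }\sigma\}
=\bigcup_{\theta\in\Mov}\Big(\cY_\theta\smallsetminus\bigcup_{\theta(D)\neq\sigma(D)}p_\theta(D)\Big),$$
and let $Y(\sigma)$ be its central fiber. The set $\cY(\sigma)$ is open in $\fY$ and invariant under $A\times\gm$. It contains $X^\reg$ and every fiber of $\cX$ away from the walls.

\begin{corollary}\label{variety}
The schemes $\cY(\sigma)$ and $Y(\sigma)$ are normal varieties, and $Y(\sigma)\to X$ is birational and crepant.
\end{corollary}

\begin{proof}
Only separatedness is in question. If a valuation ring of $\C(\cX)$ dominates two points of $\cY(\sigma)$, then it has a center on $\cX$, and so it dominates a point $w\in\cR$. Both points are centers of $w$, so they are equal by Theorem \ref{separation}.
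\end{proof}

We call $\sigma$ {\bf complete} if $Y(\sigma)$ is proper over $X$.

\begin{proposition}\label{models}
The assignment $\sigma\mapsto Y(\sigma)$ is a bijection from complete elements of $\{+,-,0\}^\cC$ to models of $X$. If $\sigma$ is complete, then there is a surjective morphism $\cR\to\cY(\sigma)$, and $\cY(\sigma)$ is proper over $\cX$.
\end{proposition}

\begin{proof}
Let $Y$ be a model, embedded in $\fY$ by Corollary \ref{embed}. We first show that each point of $R$ has exactly one center in $Y$. Glue the open subsets $p_\theta^{-1}(Y\cap Y_\theta)$ of $R$ along the preimages of the sets $Y\cap Y_\theta\cap Y_{\theta'}$. The resulting scheme $\tilde R$ parametrizes points of $R$ together with a center in $Y$. It is proper over $Y$, hence over $X$, hence over $R$. The map $\tilde R\to R$ is also locally an open immersion, so it is finite and \'etale. The scheme $R$ is connected by Zariski's main theorem, and the degree over $X^\reg$ is one. So $\tilde R=R$, and we obtain a surjective morphism $f:R\to Y$.

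Let $D$ be a circuit. The ring $\cO(D)$ is a graded domain that is finite over $\C[\cX]$, so it is non-negatively graded with only constants in degree zero. By Stein factorization, the fiber of $D$ over $0\in X$ is nonempty and connected. Every component of $D\cap R$ meets this fiber, so $D\cap R$ is connected. The function $w\mapsto\tau_{f(w)}(D)$ on $D\cap R$ is locally constant, and we define $\sigma(D)$ to be its value. Then $\sigma$ is the unique element with $Y\subset Y(\sigma)$. As $Y$ is proper over $X$ and $Y(\sigma)$ is a variety, $Y=Y(\sigma)$. This proves the bijection.

The set of points of $\cR$ with a center in $\cY(\sigma)$ is open and $\gm$-invariant and contains $R$, so it is all of $\cR$. Thus the variety $\cY(\sigma)$ is the image of $\cR$, and is proper over $\cX$.
\end{proof}

In particular, $A\times\gm$ acts on every model.

\begin{remark}\label{finite}
For $x\in I$, the points $x_\theta$ are the centers of the limit of $t\cdot x$ in $\cR$. By Theorem \ref{separation}, any two of them are either equal or have incompatible sign vectors.
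\end{remark}

\section{Conical symplectic varieties from tilings}\label{tilings}

It remains to decide which $\sigma$ are complete.

\begin{theorem}\label{proper}
An element $\sigma\in\{+,-,0\}^\cC$ is complete if and only if $\lim_{t\to0}t\cdot x$ exists in $\cY(\sigma)$ for every $x\in I$.
\end{theorem}

The proof uses stringy volumes. For a constructible set $S$, let $[S]\in\mathbb Z[u]$ be its virtual Poincar\'e polynomial, and put $q:=[\mathbb A^1]=u^2$. We order $\Q(u)$ by the behavior as $u\to\infty$, so that $[S]>0$ whenever $S$ is nonempty. Let $V$ be a variety with Gorenstein canonical singularities, and let $\rho:\tilde V\to V$ be a resolution with $K_{\tilde V/V}=\sum a_jE_j$, where $\sum E_j$ has simple normal crossings. Put $E_J:=\bigcap_{j\in J}E_j$ and $E_J^\circ:=E_J\smallsetminus\bigcup_{j\notin J}E_j$, with $E_\emptyset=\tilde V$. For a constructible set $S\subset V$, define
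\begin{equation}\label{volume}
\vol_V(S):=\sum_J\,[E_J^\circ\cap\rho^{-1}(S)]\;\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1}.
\end{equation}
By the change of variables formula for motivic integrals, this does not depend on $\rho$ \cite{Ba,DL}. It is additive and monotone in $S$.

In the next two lemmas, $\cY$ is a separated, $A\times\gm$-invariant open subset of $\bigcup_{c\subset\Mov}\cY_c$ that contains $X^\reg$ and $X_\lambda$. We write $\pi:Y\to X$ for the map on central fibers.

\begin{lemma}\label{deficit}
Let $S\subset X$ be a constructible set containing $0$. Then $\vol_Y(\pi^{-1}S)\leq\vol_X(S)$, with equality if and only if $\pi$ is proper.
\end{lemma}

\begin{proof}
Choose a $\gm$-equivariant log resolution $\tilde X\to X$ that dominates every $Y_c$. Let $U\subset\tilde X$ be the union of the preimages of the sets $Y\cap Y_c$. Since $Y$ is separated, the maps from these preimages glue to a morphism $U\to Y$. It is proper, and since $\pi$ is crepant it is a resolution with the same discrepancies as $\tilde X\to X$. So $\vol_X(S)-\vol_Y(\pi^{-1}S)$ is the part of the sum \eqref{volume} contributed by $\tilde X\smallsetminus U$, and is non-negative.

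If $\pi$ is proper, then $U=\tilde X$ and the difference vanishes. Conversely, if it vanishes, then the closed invariant set $\tilde X\smallsetminus U$ misses the fiber over $0$ and is empty. Then $Y$ is the image of $\tilde X$, so $\pi$ is proper.
\end{proof}

Let $L:=\C\lambda\subset\fh$ and $L^*:=L\smallsetminus\{0\}$, and use subscripts for restriction to $L$ and $L^*$. Let $\rho:\tilde\cY\to\cY_L$ be the functorial log resolution \cite[Chapter 3]{Ko}, with exceptional divisors $E_j$. It is $A\times\gm$-equivariant, and it is compatible with smooth maps and with local analytic isomorphisms. By Theorem \ref{Nam}(iv), it is therefore locally a product over $L$ (compare \cite[\S4]{BL}). In particular, every $E_J$ is smooth over $L$, and the central fiber of $\rho$ is a log resolution of $Y$ with the same discrepancies.

\begin{lemma}\label{constant}
Let $\kappa(t)=(\nu(t),t)$ be a cocharacter of $A\times\gm$, and let $\cY^+$ be the set of $y\in\cY_L$ such that $\lim_{t\to0}\kappa(t)\cdot y$ exists in $\cY$. Then $\cY^+$ is constructible, and
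$$\vol_{\cX_{L^*}}(\cY^+\cap\cX_{L^*})=(q-1)\vol_Y(\cY^+\cap Y).$$
\end{lemma}

\begin{proof}
Since $\rho$ is proper and $E_J$ is closed, $E_J^+:=E_J\cap\rho^{-1}(\cY^+)$ is the set of points of $E_J$ that have a limit in $E_J$. By \cite[Theorem 4.1]{BB}, which does not require completeness, it is a disjoint union of affine space bundles over the components of the $\kappa$-fixed locus. The rank of each bundle is the number of positive weights on the tangent space. In particular, $\cY^+$ is constructible.

The cocharacter $\kappa$ acts on $L$ with positive weight, and $E_J$ is smooth over $L$. So the central fiber $E_{J,0}$ has the same fixed components as $E_J$, each with exactly one fewer positive weight. Hence $[E_J^+]=q\,[E_{J,0}^+]$, and
$$[E_J^+\smallsetminus E_{J,0}^+]=(q-1)\,[E_{J,0}^+].$$
By inclusion and exclusion, the same identity holds for the intersections of the open strata $E_J^\circ$ with $\rho^{-1}(\cY^+)$. Now apply \eqref{volume}.
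\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
If $\sigma$ is complete, the limits exist by Proposition \ref{models}. Assume conversely that they exist.

We first pass to chambers. Choose $\theta_0$ in a chamber contained in $\Mov$, and let $\sigma'$ be obtained from $\sigma$ by replacing each zero entry $\sigma(D)$ with $\theta_0(D)$. Let $\cY$ be the union, over $\theta\in\Mov$, of the preimages of $\cY(\sigma)\cap\cY_\theta$ under the projective maps $\cY_{\theta+\epsilon\theta_0}\to\cY_\theta$. Each $\theta+\epsilon\theta_0$ lies in a chamber contained in $\Mov$. A circuit through a point of $\cY_{\theta+\epsilon\theta_0}$ also passes through its image in $\cY_\theta$, so $\cY\subset\cY(\sigma')$. Thus $\cY$ is separated, and the two lemmas apply to it. The maps above glue to a surjective morphism $\cY\to\cY(\sigma)$, and by their properness $\lim_{t\to0}t\cdot x$ exists in $\cY$ for all $x\in I$. It suffices to prove that the central fiber $Y$ of $\cY$ is proper over $X$.

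Choose a cocharacter $\nu$ of $A$ that has the same fixed points on $\cX$ as $A$. Let $\cX^+\subset\cX$ be the closed set on which $\nu(t)\cdot x$ has a limit as $t\to0$, and let $X^+:=\cX^+\cap X$. Put $\kappa(t):=(\nu(t)^N,t)$ for a large integer $N$. Embed $\cX$ equivariantly in a representation of $A\times\gm$, and each $\cY_c$ in the product of $\cX$ with the projectivization of such a representation. Only finitely many weights occur, and $\kappa$ orders them lexicographically. So a point of $\cY_c$ has a limit under $\kappa$ if and only if it lies over $\cX^+$. In that case, the limit is found by taking first the limit under $\nu$ and then the limit under $\gm$.

Let $z\in\cX^+\cap\cX_{L^*}$. Its limit under $\nu$ lies in the $\gm$-orbit of some $x\in I$. The limit of $t\cdot x$ exists in $\cY$, say in $\cY\cap\cY_c$, and this point is also the limit of $\kappa(t)\cdot z$. Therefore
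$$\cY^+\cap\cX_{L^*}=\cX^+\cap\cX_{L^*}=\cY_*^+\cap\cX_{L^*}.$$
Applying Lemma \ref{constant} to both $\cY$ and $\cY_*$, we find that $\vol_Y(\cY^+\cap Y)=\vol_{Y_*}(\cY_*^+\cap Y_*)$. The set $\cY_*^+\cap Y_*$ is the whole preimage of $X^+$, so by Lemma \ref{deficit} its volume is $\vol_X(X^+)$. The set $\cY^+\cap Y$ is contained in $\pi^{-1}(X^+)$. Hence
$$\vol_Y(\pi^{-1}X^+)\geq\vol_X(X^+).$$
Since $0\in X^+$, Lemma \ref{deficit} shows that $\pi$ is proper.
\end{proof}

A complete $\sigma$ determines a tiling $\cT(\sigma)$, whose tile over $x$ is the sign vector of the limit of $t\cdot x$ in $\cY(\sigma)$.

\begin{corollary}\label{bijection}
The assignment $\sigma\mapsto\cT(\sigma)$ is a bijection from complete elements of $\{+,-,0\}^\cC$ to tilings. Every circuit lies in the domain of some tile of $\cT(\sigma)$.
\end{corollary}

\begin{proof}
The tiles of a tiling $\cT$ are pairwise compatible, so they are all restrictions of some $\sigma\in\{+,-,0\}^\cC$. If $\tau_{x_\theta}$ is the tile over $x$, then $x_\theta\in\cY(\sigma)$. So $\sigma$ is complete by Theorem \ref{proper}, and $\cT=\cT(\sigma)$.

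Injectivity follows from the second statement. Let $\sigma$ be complete and let $D$ be a circuit. By Borel's fixed point theorem, the fiber of $D$ over $0\in X$ has a point fixed by $A\times\gm$. Let $y$ be its image in $\cY(\sigma)$. It suffices to show that $y$ is the limit of an element of $I$.

Choose $\theta\in\Mov$ with $y\in Y_\theta$, and a chamber $c\subset\Mov$ with $\theta\in\bar c$. By Borel's theorem again, $y$ lifts to a fixed point $\tilde y$ of the resolution $\tilde\cY_c$ of $(\cY_c)_L$. The fixed locus $\tilde\cY_c^A$ is smooth over $L$, because $\tilde\cY_c$ is smooth over $L$ and $A$ acts trivially on $L$. The points of $\tilde\cY_c^A$ that flow to $\tilde y$ under $\gm$ form a smooth subvariety, whose tangent space at $\tilde y$ is the sum of the positive weight spaces. This tangent space maps onto $L$. So the subvariety contains a point over $\lambda$, and the image of that point in $X_\lambda$ is an element of $I$ with limit $y$.
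\end{proof}

For $\cT=\cT(\sigma)$, we define $Y(\cT):=Y(\sigma)$. Proposition \ref{models} and Corollary \ref{bijection} give the bijection in Theorem \ref{main}.

\section{Refinements and projectivity}\label{last}

We now read off properties of a model from its tiling. For complete $\sigma$ and $\sigma'$, we say that $\cT(\sigma')$ {\bf refines} $\cT(\sigma)$ if $\sigma(D)\in\{0,\sigma'(D)\}$ for every circuit $D$.

\begin{proposition}\label{refine}
There is a morphism $Y(\cT')\to Y(\cT)$ over $X$ if and only if $\cT'$ refines $\cT$.
\end{proposition}

\begin{proof}
Write $\cT=\cT(\sigma)$ and $\cT'=\cT(\sigma')$, and suppose that $\cT'$ refines $\cT$. Let $w\in\cR$ have centers $y\in\cY(\sigma)\cap\cY_\theta$ and $y'\in\cY(\sigma')\cap\cY_{\theta'}$, and let $y''$ be its center on $\cY_{\theta+\epsilon\theta'}$. A circuit $D$ through both $y'$ and $y''$ also passes through $y$. So $\theta(D)=\sigma(D)$ and $\theta'(D)=\sigma'(D)$, and therefore $(\theta+\epsilon\theta')(D)=\theta'(D)$. By Theorem \ref{separation}, $y'=y''$, which dominates $y$. Hence $\cY(\sigma')\dashrightarrow\cY(\sigma)$ is a morphism.

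Conversely, suppose that there is a morphism $Y(\sigma')\to Y(\sigma)$, and let $D$ be a circuit. Choose a point $w\in D\cap R$. Let $y'\in Y_{\theta'}$ be its center in $Y(\sigma')$, and let $y\in Y_\theta$ be the image of $y'$. By Lemma \ref{lift}, $\cY_{\theta'}\dashrightarrow\cY_\theta$ is defined at $y'$. So $y$ is a center of $w$, and we have $\sigma(D)=\theta(D)$ and $\sigma'(D)=\theta'(D)$. Lemma \ref{wall} now gives $\sigma(D)\in\{0,\sigma'(D)\}$.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{fine}
The model $Y(\cT)$ is projective over $X$ if and only if $\cT$ is regular. It is $\Q$-factorial and terminal if and only if $\cT$ is fine, and in that case it is covered by open subsets of the varieties $Y_c$ for chambers $c\subset\Mov$.
\end{proposition}

\begin{proof}
For $\theta\in\Mov$, the element $\sigma=(\theta(D))_{D\in\cC}$ has $\cY(\sigma)=\cY_\theta$. So the regular tilings correspond to the models $Y_\theta$, which are the projective ones by Lemma \ref{central}.

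By Corollary \ref{bijection}, $\cT(\sigma)$ is fine if and only if $\sigma$ has no zero entry. Define $\sigma'$ and $\cY\subset\cY(\sigma')$ as in the proof of Theorem \ref{proper}. We showed there that the central fiber of $\cY$ is proper over $X$, so it equals $Y(\sigma')$. Thus $Y(\sigma')$ is a model that is covered by open subsets of the $Y_c$, and it is $\Q$-factorial and terminal. If $\sigma$ has no zero entry, then $\sigma=\sigma'$. Conversely, if $Y(\sigma)$ is $\Q$-factorial and terminal, then the crepant map $Y(\sigma')\to Y(\sigma)$ is small and hence an isomorphism, so again $\sigma=\sigma'$.
\end{proof}

Suppose now that $I$ is finite. By Theorem \ref{Nam}(iv), the constant vector fields on $\fh$ lift to any $A$-invariant affine open subset of $\cY_c$, and by reductivity the lifts may be chosen $A$-invariant. Their flows show that the reduced fixed locus $\cY_c^A$ is locally a product over $\fh$. Its fibers over $L^*$ are finite, so its central fiber is finite. Using the contracting action, we conclude that $\cY_c^A\to\fh$ is finite and \'etale.

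Hence $\cY_c^A$ is a disjoint union of sections $s_{x,c}$ indexed by $x\in I$, and $|I|$ is the Euler characteristic of $Y_c$. We have $s_{x,c}(0)=x_\theta$ for $\theta\in c$, and we call this point $x_c$. Let $s_x:\fh\to\cX$ be the image of $s_{x,c}$, which does not depend on $c$. Let $\cA_x$ be the set of walls $H$ such that $\cX$ is not $\Q$-factorial at the generic point of $s_x(H)$.

\begin{lemma}\label{local}
For chambers $c$ and $c'$, we have $x_c=x_{c'}$ if and only if they lie in the same chamber of $\cA_x$.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of a wall $H$. If $H\notin\cA_x$, then $\cY_c$ and $\cY_{c'}$ both agree with $\cX$ at $s_x(\eta)$. If $H$ does not separate $c$ from $c'$, then they agree with each other over $\eta$, by the proof of Lemma \ref{wall}. In both cases $s_{x,c}(\eta)=s_{x,c'}(\eta)$. Suppose instead that $H$ separates $c$ from $c'$ and that this equality holds. By Lemma \ref{convex}, the point lies in $\cY_\theta$ for some $\theta\in H$, and hence in $\cX$. So $\cX$ is $\Q$-factorial there, and $H\notin\cA_x$. Thus $c$ and $c'$ lie in the same chamber of $\cA_x$ if and only if the two sections agree outside a set of codimension two.

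If $x_c=x_{c'}$, then the sections agree near $0$, and so at the generic point of every wall. Conversely, suppose that they agree outside a set of codimension two, and choose a chart $\cY_{c'}\smallsetminus\cB$ containing $x_{c'}$. The divisor $\cB$ is $\Q$-Cartier on both $\cY_c$ and $\cY_{c'}$, and its two pullbacks to $\fh$ agree in codimension one, so they are equal. Hence $\cB$ misses $x_c$, and $\cY_c\dashrightarrow\cY_{c'}$ is defined at $x_c$. By symmetry, $x_c=x_{c'}$.
\end{proof}

So each chamber of $\cA_x$ that meets the interior of $\Mov$ determines a tile over $x$, and by Remark \ref{finite} distinct chambers determine distinct tiles.

\begin{corollary}\label{isolated}
Suppose that $I$ is finite. The $\Q$-factorial terminal models of $X$ correspond to the families $(C_x)_{x\in I}$, where $C_x$ is a chamber of $\cA_x$ meeting the interior of $\Mov$ and the associated tiles are pairwise compatible. The model is projective if and only if $\bigcap_xC_x$ meets the interior of $\Mov$.
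\end{corollary}

If $Y_*$ is smooth, then so is every $Y_c$ \cite[Corollary 31]{Na1}. In that case Proposition \ref{fine} shows that the fine tilings classify all proper symplectic resolutions of $X$.

\begin{example}\label{hypertoric}
We describe the dictionary with \cite{AP}; nothing above depends on it. Let $X$ be the affine hypertoric variety of a unimodular configuration $\mathbf a$ indexed by a set $E$, and let $A$ be its Hamiltonian torus. Then $\cX$ is the affine Lawrence toric variety \cite{Ng}. Our circuits are the circuits of $\mathbf a$, and $I$ is the set of bases. For a basis $B$, the arrangement $\cA_B$ consists of the walls of the fundamental circuits of $B$. Its chambers are indexed by sign vectors $v\in\{+,-\}^{E\smallsetminus B}$, that is, by the parallelotopes $Z(\mathbf a,v)$ of \cite{AP}. A circuit passes through the corresponding point when one of its two orientations agrees with $v$ outside $B$, and the tile records that orientation.

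Compatibility is then the usual criterion for two simplices of a Lawrence polytope to meet in a common face. Corollary \ref{isolated} says that pairwise compatible parallelotopes fill the zonotope as soon as there is one for each basis. See \cite{GP} for a related description of zonotopal tilings as compatible families of maximal size.
\end{example}

\begin{example}\label{notA2}
We construct a conical symplectic variety that has two points lying in no common affine open subset. Such a variety does not embed in any toric variety \cite{Wl}. The construction follows Hironaka's use of finite quotients of nonprojective varieties.

Let $Y\to X$ be the smooth nonprojective hypertoric variety of \cite[Example 6.10]{AP}. By the Chevalley--Kleiman criterion \cite{Be}, there is a largest integer $k\geq1$ such that any $k$ points of $Y$ lie in an affine open subset. Every orbit of the symmetric group $S_k$ on $Y^k$ then lies in an affine open subset. So $Y^k/S_k$ is a variety, and it is a model of $X^k/S_k$.

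Choose points $y_1,\ldots,y_{k+1}\in Y$ that lie in no affine open subset. Suppose that the images of $(y_1,\ldots,y_k)$ and $(y_{k+1},\ldots,y_{k+1})$ lie in an affine open subset of $Y^k/S_k$. Its preimage in $Y^k$ is affine, and contains a point with first coordinate $y_i$ for every $i$. By Lemma \ref{affine}, this preimage is an open subset of a projective model of $X^k$. Since $H^2(Y_*^k;\C)=\fh^k$, that model is a product $Y_{\theta_1}\times\cdots\times Y_{\theta_k}$. So all of the $y_i$ lie in the quasiprojective open subset $Y\cap Y_{\theta_1}$ of $Y$, and hence in an affine one. This is a contradiction.
\end{example}

\end{document}
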